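\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{IntroW}{Theorem~\ref{Whitehead}}
\newtheorem*{IntroH}{Theorem~\ref{Hypothesis}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exemple}[theo]{Example}

\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hol}{\mathrm{Holink}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\met}[1]{\langle #1\rangle}

\title{A metric approach to the stratified Whitehead theorem}
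\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the triangulability hypothesis from Douteau's stratified Whitehead theorem. Over an arbitrary poset $P$, a map between metrizable conically stratified spaces with ANR strata is a filtered homotopy equivalence as soon as it induces weak equivalences on strata and holinks. No finiteness, dimension or local compactness assumption is made, and the conical structure can be weakened to tameness and fibrancy. We then show that the exit path functor is an equivalence from the $\infty$-category of these conically stratified spaces, with their actual mapping spaces, to that of $\infty$-categories with a conservative functor to $P$. The results apply to topological pseudomanifolds, and to Ran spaces, which admit no filtered map to a stratified cell complex.
\end{abstract}

\maketitle
\tableofcontents

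\section*{Introduction}

Whitehead's theorem is usually stated for CW complexes. It applies to topological manifolds and to many infinite dimensional spaces because every absolute neighborhood retract (ANR) is dominated by a polyhedron \cite{Hanner}. Singular spaces call for the same two steps, with homotopies that preserve the strata.

The first step was taken by Douteau \cite[Theorem 4.23]{Dou}. He proved that a filtered map between fibrant spaces which are realizations of filtered simplicial sets is a filtered homotopy equivalence if it induces isomorphisms on filtered homotopy groups. For conically stratified realizations, it is enough to look at strata and holinks \cite[Theorem 5.4]{Dou}. The closest other results are the following.
\begin{itemize}
\item Miller \cite[Theorem 6.3]{Miller} detects filtered homotopy equivalences on strata and holinks for Quinn's homotopically stratified spaces \cite{Quinn} with finitely many strata.
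\item Douteau and Waas \cite{DW} embed the homotopy category of triangulable conically stratified spaces into that of all stratified spaces.
\item Haine \cite{Haine} proves that exit paths give an equivalence with the $\infty$-category $\Str_P$ of conservative functors to $P$, after weak equivalences have been formally inverted.
\item Waas \cite{Waas}, following Nand-Lal \cite{NL}, obtains Whitehead's theorem and the same equivalence for fibrant retracts of stratified cell complexes. Over a finite poset, he shows that spaces whose strata are manifolds with mapping cylinder neighborhoods are such retracts.
\end{itemize}
Thus the known forms of Whitehead's theorem rely either on cells or on an induction over finitely many strata. Neither is available for a space such as $\Ran(M)$, the space of finite subsets of a manifold with the Hausdorff distance.

In this article we take the second step, for any poset. Call a space over $P$ \emph{good} if it is metrizable, fibrant and tame (Definition \ref{Tame}), and its strata are ANRs. Every metrizable conically stratified space with ANR strata is good. So is every metrizable space satisfying the hypotheses of Douteau's theorem.

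\begin{IntroW}
Let $P$ be any poset and $f\colon A\to B$ a filtered map between good spaces. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $f$ is a filtered homotopy equivalence,
\item $f$ induces isomorphisms on all filtered homotopy groups,
\item $f$ induces weak equivalences on strata and holinks.
\end{enumerate}
\end{IntroW}

None of the four conditions defining a good space can be dropped (Example \ref{Sharp}). One may then ask whether exit paths also compute the mapping spaces, and which $\infty$-categories occur. This is the question raised by Ayala, Francis and Rozenblyum \cite[Conjectures 0.0.4 and 0.0.8]{AFR}. For conically stratified spaces it has the best possible answer, without any localization or cell structure.

\begin{IntroH}
Let $\Con_P$ be the simplicial category of metrizable conically stratified spaces over $P$ with ANR strata. For any poset $P$, the functor $\Sing_P\colon\Con_P\to\Str_P$ is an equivalence of $\infty$-categories.
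\end{IntroH}

To our knowledge, the realization of every object of $\Str_P$ by a conically stratified space is new even when $P$ is finite. Our results do not cover non-metrizable cell complexes, which are handled in \cite{Dou,Waas}. Nor do they cover the spaces with non-ANR strata allowed by Miller, whose criterion asks for homotopy equivalences on strata and holinks.

\subsection*{Outline of the paper}
Section \ref{SecPrelim} collects the definitions and the results that we quote. In section \ref{SecPoly}, we study filtered polyhedra with the metric topology, and prove a filtered substitute for Dowker's theorem \cite{Dowker}.

In section \ref{SecDom}, we show that every good space is dominated by such a polyhedron. The induction runs over an exhaustion of the space by closed sets, and never over the poset. Theorem \ref{Whitehead} is deduced in section \ref{SecWh}.

In section \ref{SecReal}, we prove Theorem \ref{Hypothesis} using a variant of the classifying spaces of Milnor \cite{Milnor} and Segal \cite{Segal}. This requires a realization of simplicial sets by ANRs which preserves products, constructed in Appendix \ref{App}. Section \ref{SecEx} contains applications and counterexamples.

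\section{Filtered spaces}\label{SecPrelim}

In this section, we fix a poset $P$ and recall the framework of \cite{Dou}.

A \emph{$P$-space} is a space $Z$ with a map $\varphi\colon Z\to P$ such that each $Z_{\geq p}=\varphi^{-1}(P_{\geq p})$ is open. Its strata are the $Z_p=\varphi^{-1}(p)$. Maps and homotopies are \emph{filtered} if they preserve $\varphi$. The $n$-simplices of the Kan complex $\Map(A,B)$ are the filtered maps $A\times|\Delta^n|\to B$.

We write $\sS_P$ for the category of simplicial sets over $N(P)$, and call the image of a vertex in $P$ its \emph{label}. The stratum of a point of $|X|$ is the largest label of its carrier. Realization has a simplicial right adjoint $\Sing_P$. For a chain $J=[p_0<\dots<p_n]$, let $\Hol_J(Z)$ be the space of filtered maps $|\Delta^J|\to Z$. These are the strata for $n=0$ and the holinks for $n=1$. The filtered homotopy groups of $Z$ are the homotopy groups (and sets of components) of the $\Hol_J(Z)$, at all base points.

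For a $P_{>p}$-space $L$, the cone $c(L)=\{*\}\cup L\times(0,\infty)$ has its vertex in stratum $p$, with basic neighborhoods $\{*\}\cup L\times(0,\epsilon)$. A $P$-space is \emph{conically stratified} if every point of every $Z_p$ has an open neighborhood of the form $C\times c(L)$, with $C$ open in $Z_p$ \cite[Definition A.5.5]{HA}.

\begin{theo}\label{Known}
\begin{enumerate}[label=(\roman*)]
\item \cite{Dou} $\sS_P$ is a simplicial model category whose cofibrations are the monomorphisms. Its trivial cofibrations are generated by the horns $\Lambda^n_k\subset\Delta^n$ in which the vertex $k$ has the same label as $k-1$ or $k+1$. A map between fibrant objects is a filtered homotopy equivalence if and only if it induces isomorphisms on filtered homotopy groups.
\item \cite{DW} A map in $\sS_P$ is a weak equivalence if and only if it induces weak equivalences on all $\Map(\Delta^J,-)$. The unit $X\to\Sing_P|X|$ is a weak equivalence.
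\item \cite{Haine} This model structure has a simplicial left Bousfield localization in which the Joyal equivalences over $N(P)$ are weak equivalences. Its fibrant objects are the quasi-categories with a conservative functor to $P$, and they form the $\infty$-category $\Str_P$. Equivalences in $\Str_P$ are detected on strata and holinks.
\item Call a $P$-space $Z$ \emph{fibrant} if $\Sing_P(Z)$ is fibrant in the sense of (i). If $Z$ is conically stratified \cite[Theorem A.6.4]{HA}, or metrizable and fibrant \cite[Theorem C]{Waas}, then $\Sing_P(Z)\in\Str_P$. In particular, conically stratified spaces are fibrant.
\end{enumerate}
\end{theo}

ANRs are metrizable by definition. We use their elementary properties freely (see \cite{Hu,Sakai}), along with the following two criteria for a metric space $Y$ to be an ANR.
\begin{enumerate}
\item[(H)] For every $\epsilon>0$, the identity of $Y$ is $\epsilon$-homotopic to a map which factors through an ANR or through the realization of a simplicial set (Hanner \cite{Hanner}, see \cite[\S6.6]{Sakai}).
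\item[(KL)] Some closed subset $Y'$ is a strong neighborhood deformation retract, and both $Y'$ and $Y\setminus Y'$ are ANRs \cite{KL}.
\end{enumerate}

The next definition is the local form of Quinn's forward tameness \cite{Quinn}.

\begin{defin}\label{Tame}
A $P$-space $Z$ is \emph{tame} if every point of every $Z_p$ has an open neighborhood $N$ in $Z$ with a map $h\colon N\times[0,1]\to Z$ such that
\[
h(y,1)=y,\qquad h(y,0)\in Z_p,\qquad \varphi(h(y,s))=\varphi(y)\ \text{ for } s>0,
\]
and $h(y,s)=y$ for $y\in N\cap Z_p$. This forces $N\subset Z_{\geq p}$. We say that $Z$ is \emph{good} if it is metrizable, fibrant and tame, and its strata are ANRs.
\end{defin}

\begin{exemple}\label{Goods}
Conically stratified spaces are tame: scale the cone coordinate. Hence the objects of $\Con_P$ are good. They include the metrizable CS sets and topological pseudomanifolds. Realizations $|X|$ are tame: scale the barycentric coordinates with label $>p$. So a fibrant metrizable realization is good. Quinn's homotopically stratified metric spaces with finitely many strata are tame \cite{Hughes} and fibrant \cite[Proposition 8.1.2.6]{NL}, so they are good when their strata are ANRs.
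\end{exemple}

\begin{lemme}\label{Global}
If $Z$ is metrizable and tame, then for each $p$ there is a pair $(N_p,h_p)$ as in Definition \ref{Tame} with $Z_p\subset N_p$.
\end{lemme}

\begin{proof}
Cover $Z_p$ by pairs $(N_i,h_i)$, and order the indices linearly. By paracompactness of $N=\bigcup N_i$, there are functions $\lambda_i\colon N\to[0,1]$ with $\max_i\lambda_i=1$, whose closed supports lie in the $N_i$ and form a locally finite family. Define $h_p(y,s)$ by applying to $y$, in order, the maps $h_i(-,1-(1-s)\lambda_i(y))$ for which $\lambda_i(y)>0$. Since the $h_i$ fix the points of $Z_p$, this is defined and continuous for $y$ in a neighborhood $N_p$ of $Z_p$. For $s>0$ each of these maps preserves strata. For $s=0$ one of them lands in $Z_p$, and the following ones fix the result.
\end{proof}

We will use the following observation twice. Suppose that $\phi\colon[0,1]\to\mathbb R$ is continuous and nondecreasing, $\phi(0)=0$, and $\kappa>0$. Then the equation
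\begin{equation}\label{Trick}
\phi(t)=(1-t)\kappa
\end{equation}
has a unique solution $t\in(0,1]$, which depends continuously on $(\phi,\kappa)$.

\section{Filtered polyhedra with the metric topology}\label{SecPoly}

In this section, we compare the two usual topologies on a filtered polyhedron. The identity is no longer a homotopy equivalence between them (Example \ref{Sharp}), but we will see that metrizable targets cannot tell them apart.

A \emph{$P$-complex} is a simplicial complex $K$ with labels $\pi(v)\in P$ on its vertices, such that the labels of each simplex form a chain. Ordering the vertices compatibly with the labels makes $K$ an object of $\sS_P$. The points of $|K|$ are vectors $x=(x_v)$, and we write $|K|_m$ for the same $P$-set with the topology of the $\ell^1$ norm. For a nonzero vector $x\geq 0$ we put $[x]=x/\|x\|$. We write $x^q$, $x^{\leq q}$, $x^{>q}$ for the parts of $x$ with the indicated labels.

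\begin{lemme}\label{Shrink}
Let $w\colon|K|\to M$ be a continuous map to a metrizable space. There is a filtered map $\psi\colon|K|\to|K|$, sending each simplex into itself, such that $\psi\colon|K|_m\to|K|_m$ and $w\psi\colon|K|_m\to M$ are continuous.
\end{lemme}

\begin{proof}
Replacing $w$ by $(w,\Id)\colon|K|\to M\times|K|_m$, it is enough to treat $w\psi$. Choose a metric $d\leq1$ on $M$ and put $\delta(a,b)=d(w[a],w[b])$. Let $a,b\geq 0$ be vectors supported in a common simplex, with $b\neq0$. By \eqref{Trick} there is a unique $t\in(0,1]$ with
\[
\|a\|\max_{0\leq s\leq t}\delta(a,a+sb)=(1-t)\|b\|,
\]
where the left side is $0$ if $a=0$. Put $a\oplus b=a+tb$ and $a\oplus0=a$. The operation $\oplus$ is continuous on the cone over each simplex, and for $a\neq 0$,
\begin{equation}\label{Drift}
\delta(a,a\oplus b)\leq\|b\|/\|a\|.
\end{equation}
For $x\in|K|$, let
\[
\bar x_v=\max\bigl(0,\ x_v-\tfrac12\max\{x_u\mid\pi(u)\geq\pi(v)\}\bigr).
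\]
If $q_0<\dots<q_r$ are the labels of a simplex containing $x$, define
\[
\psi(x)=\bigl[(\cdots(\bar x^{q_0}\oplus\bar x^{q_1})\oplus\cdots)\oplus\bar x^{q_r}\bigr].
\]
This does not depend on the simplex. Since $\bar x^{\varphi(x)}\neq0$, the map $\psi$ is well defined and filtered. It is continuous on each simplex.

Now fix $y\in|K|$, with support $\sigma$ and stratum $p$, and let $\mu$ be its largest coordinate of label $p$. Let $\|x-y\|<\mu/4$. Then $x$ has a coordinate of label $p$ larger than $3\mu/4$. So all labels of $x$ are comparable with $p$, and $\bar x_v=0$ whenever $v\notin\sigma$ and $\pi(v)\leq p$. Let $a(x)$ be the partial $\oplus$-sum of the terms with label $\leq p$. It is supported in $\sigma$, and tends to $a(y)\neq0$ as $x\to y$ in $|K|_m$. Hence $w[a(x)]\to w\psi(y)$. The remaining terms have total norm at most $\|x-y\|$, and the norms of the partial sums increase. By \eqref{Drift},
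\[
\delta(a(x),\psi(x))\leq\|x-y\|/\|a(x)\|\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{Dowker}
For any metrizable $P$-space $B$, the inclusion $\Map(|K|_m,B)\to\Map(|K|,B)$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $g\colon|K|\times D^n\to B$ be a filtered map which is continuous on $|K|_m\times S^{n-1}$. Apply Lemma \ref{Shrink} to the adjoint map $|K|\to C^0(D^n,B)$. The linear homotopy from $\Id$ to $\psi$ is filtered and continuous for both topologies. It deforms $g$, through maps of the same kind, to a map which is continuous on $|K|_m\times D^n$.
\end{proof}

The next proof compares holinks with links. For the weak topology, such a comparison is due to Douteau and Waas \cite{DW}.

\begin{prop}\label{Links}
The identity $|K|\to|K|_m$ induces weak equivalences on all $\Hol_J$. Consequently, $K\to\Sing_P|K|_m$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $J=[p_0<\dots<p_n]$, and let $e_0,\dots,e_n$ be the vertices of $\Delta=|\Delta^J|$. For $s\in\Delta$ put $s\cdot x=[\sum_is_ix^{p_i}]$, when this is defined. Let $\Lambda\subset|K|$ and $\Lambda_m\subset|K|_m$ be the open sets where $x^{p_i}\neq0$ for all $i$.

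\emph{Step 1: $\Lambda\to\Lambda_m$ is a weak equivalence.} Both spaces are covered by the open sets $U_\sigma=\{x\mid x_v>0\text{ for all }v\in\sigma\}$, where $\sigma$ is a simplex in which all the $p_i$ occur. A nonempty intersection of two such sets is another one. In both topologies, scaling down the other coordinates deforms $U_\sigma$ onto the open simplex $\mathring\sigma$. The claim follows from \cite[Theorem 6]{McCord}.

\emph{Step 2.} Let $\gamma\colon D^k\times\Delta\to|K|_m$ be a filtered map which is continuous into $|K|$ on $S^{k-1}\times\Delta$. We deform it, through such maps, to one of the form $(z,s)\mapsto s\cdot x(z)$ with $x\colon(D^k,S^{k-1})\to(\Lambda_m,\Lambda)$. By Step 1, this proves the first assertion.

First, the homotopy $[(1-u)\gamma(z,s)+u\sum_is_i\gamma(z,s)^{p_i}]$ is filtered and ends at $s\cdot\gamma(z,s)$. Next, let
\[
O_i=\{s\in\Delta\mid\gamma(z,s)^{p_i}\neq0\text{ for all }z\in D^k\}.
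\]
This is an open set containing the stratum $\Delta_{p_i}$. If $g\colon\Delta\to\Delta$ satisfies $g(\Delta_{p_i})\subset O_i$ for all $i$, then $s\cdot\gamma(z,g(s))$ is defined and filtered. So it suffices to join $\Id$ to a constant map through such maps $g$.

Put $g_i(s)=(1-\epsilon_i)e_i+\epsilon_is$. For $\epsilon_i>0$ this map preserves the strata $p_j$ with $j\geq i$. Hence $g_0\cdots g_{i-1}(e_i)\in O_i$, and we can choose successively $\epsilon_0,\dots,\epsilon_{n-1}>0$ and $\epsilon_n=0$ so that $g_0\cdots g_i(\Delta)\subset O_i$ for all $i$. Pass from $g_0\cdots g_{i-1}$ to $g_0\cdots g_i$ by decreasing the last parameter from $1$ to $\epsilon_i$. Along the way, the strata $p_j$ with $j\geq i$ are preserved, and the whole image lies in $O_j$ for $j<i$. The final map $g_0\cdots g_n$ is constant.

The second assertion follows from Theorem \ref{Known}(ii).
\end{proof}

\section{Domination by metric polyhedra}\label{SecDom}

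Say that a $P$-space $Z$ is \emph{dominated} if there are a $P$-complex $K$ and filtered maps $Z\to|K|_m\to Z$ whose composite is filtered homotopic to the identity. In this section, we prove the following.

\begin{theo}\label{Domination}
Every good $P$-space is dominated.
\end{theo}

As in the classical case, $K$ will be the nerve of an open cover. Throughout the section, $Z$ is good, $d\leq1$ is a metric on $Z$, and $d(z,\emptyset)=1$.

\subsection{Levels}
Put $F_0=\emptyset$ and, for $n\geq1$,
\[
F_n=\{z\in Z\mid d(z,Z\setminus Z_{\geq\varphi(z)})\geq1/n\},\qquad G_n=F_n\setminus F_{n-1}.
\]
The points of $G_n$ are said to have \emph{level} $n$.

\begin{lemme}\label{Levels}
The $F_n$ are closed and exhaust $Z$. Two points of $F_n$ at distance $<1/n$ lie in the same stratum.
\end{lemme}

\begin{proof}
The $F_n$ exhaust $Z$ because the $Z_{\geq p}$ are open. If $z\in F_n$ and $d(z,z')<1/n$, then $\varphi(z')\geq\varphi(z)$, and the last assertion follows by symmetry. Let $z_i\to z$ with $z_i\in F_n$. The $z_i$ eventually lie in a single stratum $p$. We have $\varphi(z)\geq p$ by the inequality above, and $p\geq\varphi(z)$ since $Z_{\geq\varphi(z)}$ is open. So $z\in Z_p$, and the condition defining $F_n$ passes to the limit.
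\end{proof}

For each $p$, fix $(N_p,h_p)$ as in Lemma \ref{Global}. Embed $Z_p$ isometrically as a closed subset of a normed space, and let $r_p$ be a retraction of an open neighborhood onto $Z_p$. Let $D_p\subset Z_p\times N_p$ be the open set of pairs $(b,y)$ such that the segment from $b$ to $h_p(y,0)$ lies in the domain of $r_p$. For such a pair, let
\[
\iota(b,y,-)\colon[0,1]\to Z
\]
be the image of this segment under $r_p$, followed by the path $h_p(y,-)$. It goes from $b$ to $y$, stays in $Z_p$ if $y\in Z_p$, and is constant if $y=b$. In general it is not an exit path, because it remains in $Z_p$ for half of the time.

\begin{lemme}\label{Cover}
There are open sets $V_g$ (possibly empty) and numbers $\epsilon_g>0$, for $g\in Z$, and functions $\rho_n\colon Z\to[0,1]$ with $\rho_0=1$, such that for every $n\geq1$:
\begin{enumerate}
\item $\rho_n\leq\rho_{n-1}/2$ and $\rho_n\leq d(-,F_n)$, and $\rho_n$ is locally bounded away from $0$ on $Z\setminus F_n$.
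\item The $V_g$, $g\in G_n$, form a locally finite family of subsets of $Z\setminus F_{n-1}$ which covers $G_n$.
\item If $g\in G_n$ and $z\in V_g$, then $d(z,g)<\epsilon_g\leq\min(1/(2n),\rho_{n-1}(z)/4)$.
\item Let $g_0,\dots,g_k\in G_n$ and $z\in\bigcap V_{g_i}$. Then the $g_i$ lie in one stratum $Z_p$, and $r_p$ is defined on their convex hull. If $b$ is in the image of this hull and $d(y,z)\leq\rho_n(z)$, then $(b,y)\in D_p$ and $d(\iota(b,y,s),z)\leq\rho_{n-1}(z)/2$ for all $s$.
\end{enumerate}
\end{lemme}

\begin{proof}
Suppose that $\rho_{n-1}$ has been constructed. For $g\in G_n\cap Z_p$, choose successively $\epsilon_g>\eta_g>\theta_g>0$ as follows.
\begin{itemize}
\item $\epsilon_g\leq1/(2n)$, and $\rho_{n-1}\geq4\epsilon_g$ on the ball $B(g,\epsilon_g)$. In particular this ball misses $F_{n-1}$.
\item If $b\in Z_p$ and $y\in Z$ lie in $B(g,2\eta_g)$, then $(b,y)\in D_p$ and the path $\iota(b,y,-)$ lies in $B(g,\epsilon_g)$.
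\item $r_p$ maps the ball of radius $2\theta_g$ around $g$ in the normed space into $B(g,\eta_g)$.
\end{itemize}
The balls $B(g,\theta_g)$ and the set $Z\setminus F_n$ cover $Z\setminus F_{n-1}$. A locally finite refinement gives sets $V_g\subset B(g,\theta_g)$ satisfying (2) and (3). Let $\rho_n(z)$ be the minimum of $\rho_{n-1}(z)/2$, of $d(z,F_n)$, and of the $\eta_g$ with $g\in G_n$ and $z\in V_g$. Then (1) holds by local finiteness.

In (4), the $g_i$ lie in one stratum by Lemma \ref{Levels}. Let $g$ be the one with the largest $\theta_g$. All the $g_i$ are at distance $<2\theta_g$ from $g$, so $r_p$ maps their convex hull into $B(g,\eta_g)$. Moreover $d(y,g)<\rho_n(z)+\theta_g<2\eta_g$. Hence the path is defined, and stays within $2\epsilon_g\leq\rho_{n-1}(z)/2$ of $z$.
\end{proof}

Let $K$ be the nerve of the family $(V_g)$. Each vertex $g$ has a label $\varphi(g)$ and a level. In a simplex, vertices of the same level have the same label, by (4). Suppose that $z\in V_g\cap V_{g'}$, where $g$ has level $n$ and $g'$ has a higher level. Then $d(g',z)\leq\rho_n(z)$ by (3) and (1). So $(g,g')\in D_{\varphi(g)}$ by (4), and $\varphi(g)\leq\varphi(g')$. Thus $K$ is a $P$-complex, and \emph{the label of a point of $|K|$ is that of any of its vertices of highest level}.

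We say that $x\in|K|$ \emph{lies over} $z$ if $z\in V_g$ whenever $x_g>0$. If all the vertices of $x$ have the same level, and label $p$, we put $c(x)=r_p(\sum x_gg)$.

\subsection{Mapping the nerve to $Z$}
The next lemma is the only place in this section where fibrancy is used. As in \cite{NL,Waas}, we fill a horn and then use the metric to stay close to it.

\begin{lemme}\label{Alpha}
There is a filtered map $\alpha\colon|K|\to Z$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\alpha=c$ on the simplices whose vertices all have the same level.
\item If $x$ lies over $z$ and its vertices have levels $\geq n$, then $d(\alpha(x),z)\leq\rho_{n-1}(z)$.
\item If $a$ and $y$ lie over $z$, the vertices of $a$ have level $n$ and those of $y$ have levels $>n$, then for all $s\in[0,1]$,
\[
d\bigl(\alpha((1-s)a+sy),\ \iota(c(a),\alpha(y),s)\bigr)\leq\rho_n(z).
\]
\end{enumerate}
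\end{lemme}

\begin{proof}
We use induction on the dimension of the simplices. On a simplex with only one level, (a) defines $\alpha$, and (b) follows from Lemma \ref{Cover}(4). Any other simplex is a join $\sigma*\tau$, where $\sigma$ consists of the vertices of lowest level $n$. Let $p$ be their label. By (b) for $\tau$ and Lemma \ref{Cover}(4), $\iota(c(a),\alpha(y),s)$ is defined for $a\in|\sigma|$ and $y\in|\tau|$.

Let $Y=\sigma\times\tau\times\Delta^2$. Give its vertex $(g,g',j)$ the label $p$ if $j\leq1$, and $\varphi(g')$ if $j=2$. A point $(a,y,\xi)\in|Y|$ then lies in stratum $p$ if $\xi$ is on the edge $e_0e_1$, and in stratum $\varphi(y)$ otherwise. Let $\omega\colon[0,1]\to|\Lambda^2_1|$ run through $e_0,e_1,e_2$ at constant speed. As part of the induction, we construct filtered maps $\Gamma\colon|Y|\to Z$, compatible with the faces of $\sigma\times\tau$, such that
\[
\Gamma(a,y,\omega(s))=\iota(c(a),\alpha(y),s).
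\]
These conditions prescribe a filtered map $\Gamma'\colon Y'\to\Sing_P(Z)$ on
\[
Y'=\partial(\sigma\times\tau)\times\Delta^2\ \cup\ \sigma\times\tau\times\Lambda^2_1.
\]
The homotopy from $j$ to $\max(j,1)$ on $\Delta^2$ induces a filtered map $R\colon Y\otimes\Delta^1\to Y$. It sends $Y'\otimes\Delta^1\cup Y\otimes\{1\}$ into $Y'$. The inclusion of this subobject in $Y\otimes\Delta^1$ is a trivial cofibration, so $\Gamma'R$ extends to $Y\otimes\Delta^1$. Restricting to $Y\otimes\{0\}$ gives $\Gamma$.

Put $\omega_t(s)=(1-t)\omega(s)+t((1-s)e_0+se_2)$. For $t>0$, this path goes from $e_0$ to $e_2$ and avoids the edge $e_0e_1$ for $s>0$. Using \eqref{Trick}, let $t=t(a,y)\in(0,1]$ be the solution of
\[
\max_{t'\leq t,\ s\in[0,1]}d\bigl(\Gamma(a,y,\omega_{t'}(s)),\Gamma(a,y,\omega(s))\bigr)=(1-t)\sum_gy_g\epsilon_g,
\]
and define
\[
\alpha((1-s)a+sy)=\Gamma(a,y,\omega_{t(a,y)}(s)).
\]
This equals $c(a)$ for $s=0$ and $\alpha(y)$ for $s=1$. So it is a continuous filtered map on the join, and it agrees with the previous definitions on the faces.

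If $y$ lies over $z$, then $\sum y_g\epsilon_g\leq\rho_n(z)$ by Lemma \ref{Cover}(3). This gives (c). Together with Lemma \ref{Cover}(4), it gives $d(\alpha(x),z)\leq\rho_n(z)+\rho_{n-1}(z)/2\leq\rho_{n-1}(z)$ for the points $x$ over $z$ in the interior of $\sigma*\tau$. This is (b).
\end{proof}

\subsection{The homotopy}

\begin{proof}[Proof of Theorem \ref{Domination}]
For each $n$, choose a partition of unity on $Z\setminus F_{n-1}$ subordinate to the cover by $Z\setminus F_n$ and the $V_g$, $g\in G_n$. Let $\lambda_g$ be the function attached to $V_g$, extended by zero, and put
\[
\beta_0(z)=\Bigl[\sum_{n\geq1}2^{-n}d(z,F_{n-1})\sum_{g\in G_n}\lambda_g(z)\,g\Bigr].
\]
The $n$-th term is continuous from $Z$ to $\ell^1$, has norm at most $2^{-n}$, vanishes on $F_{n-1}$, and is nonzero on $G_n$. Hence $\beta_0\colon Z\to|K|_m$ is continuous, $\beta_0(z)$ lies over $z$, and its highest level is the level of $z$. By Lemma \ref{Levels} and Lemma \ref{Cover}(3), $\beta_0$ is filtered.

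In the rest of the proof, superscripts refer to levels. Embed $Z$ in the unit ball of a normed space $E$. For $\theta\in[0,1]^{\N}$ and $x\in|K|$, put $\theta x=\sum_n\theta_nx^n$. Define a continuous map
\[
w\colon|K|\to C^0([0,1]^{\N},E),\qquad w(x)(\theta)=\|\theta x\|\,\alpha[\theta x],
\]
with value $0$ when $\theta x=0$. Apply Lemma \ref{Shrink} to $w$, \emph{viewing $K$ as an $\N$-complex by means of the levels}. The resulting map $\psi$ preserves the highest level, so it is also filtered over $P$. Taking $\theta=1$ shows that $\alpha\psi\colon|K|_m\to Z$ is continuous.

Let $\beta=\psi\beta_0$. It has all the properties listed for $\beta_0$, and in addition
\begin{equation}\label{Cont}
(z,\theta)\mapsto\alpha[\theta\beta(z)]\quad\text{is continuous where }\theta\beta(z)\neq0.
\end{equation}
It remains to show that $\alpha\beta=(\alpha\psi)\beta_0$ is filtered homotopic to the identity.

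For $z\notin F_n$, put $y_n(z)=[\beta(z)^{>n}]$ and $f_n(z)=\alpha(y_n(z))$. For $z\in F_n$, put $f_n(z)=z$. Thus $f_0=\alpha\beta$. For $n\geq1$, define
\[
H_n(z,u)=\begin{cases}
z& z\in F_{n-1},\\
\iota\bigl(c(y_{n-1}(z)),z,1-u\bigr)& z\in G_n,\\
\alpha\bigl((1-u)y_n(z)+u\,y_{n-1}(z)\bigr)& z\notin F_n.
\end{cases}
\]
This function preserves strata, and goes from $f_n$ to $f_{n-1}$. By Lemmas \ref{Cover}(4) and \ref{Alpha}(b),
\begin{equation}\label{Small}
d(H_n(z,u),z)\leq\rho_{n-1}(z),\qquad d(f_n(z),z)\leq\rho_n(z).
\end{equation}
We check that $H_n$ is continuous at each point $(z_0,u_0)$. For $z\notin F_{n-1}$, put $\kappa(z)=\|\beta(z)^{>n}\|/\|\beta(z)^{\geq n}\|$, which is a continuous function.

If $z_0\in F_{n-1}$, continuity follows from \eqref{Small}, since $\rho_{n-1}(z)\leq d(z,z_0)$.

On the open set $z\notin F_n$, we have $H_n(z,u)=\alpha[\theta\beta(z)]$, where $\theta_k=0$ for $k<n$, $\theta_n=u\kappa(z)$, and $\theta_k=1-u+u\kappa(z)$ for $k>n$. So \eqref{Cont} applies.

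Finally let $z_0\in G_n$. Near $z_0$, the point $a(z)=[\beta(z)^n]$ is defined, and varies continuously in a finite subcomplex by Lemma \ref{Cover}(2). We have
\[
d\Bigl(H_n(z,u),\ \iota\bigl(c(a(z)),f_n(z),1-u+u\kappa(z)\bigr)\Bigr)\leq\rho_n(z).
\]
Indeed, the two points coincide if $z\in G_n$, and otherwise this is Lemma \ref{Alpha}(c). As $z\to z_0$, we have $\rho_n(z)\to0$, $\kappa(z)\to0$ and $f_n(z)\to z_0$. Hence $H_n(z,u)$ tends to $\iota(c(a(z_0)),z_0,1-u_0)=H_n(z_0,u_0)$.

Now run $H_n$ on the interval $[2^{-n},2^{1-n}]$, and take the identity at time $0$. Since $\rho_{n-1}\leq2^{1-n}$, \eqref{Small} shows that this is a continuous filtered homotopy from $\Id$ to $\alpha\beta$.
\end{proof}

\section{Whitehead's theorem}\label{SecWh}

In this section, we combine the results of the two previous ones.

\begin{theo}\label{Faithful}
Let $A$ be a dominated $P$-space, for example a good one, and let $B$ be a fibrant metrizable $P$-space. Then
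\[
\Map(A,B)\to\Map(\Sing_P(A),\Sing_P(B))
\]
is a weak equivalence.
\end{theo}

\begin{proof}
Both sides are simplicial functors of $A$, and a homotopy retract of a weak equivalence is a weak equivalence. So we may assume that $A=|K|_m$. Consider
\[
\Map(|K|_m,B)\to\Map(\Sing_P|K|_m,\Sing_P(B))\to\Map(K,\Sing_P(B))=\Map(|K|,B).
\]
The composite is a weak equivalence by Proposition \ref{Dowker}. So is the second map, by Proposition \ref{Links} and the fibrancy of $B$. We conclude by two out of three.
\end{proof}

\begin{theo}\label{Whitehead}
Let $P$ be any poset and $f\colon A\to B$ a filtered map between good spaces. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $f$ is a filtered homotopy equivalence,
\item $f$ induces isomorphisms on all filtered homotopy groups,
\item $f$ induces weak equivalences on strata and holinks.
\end{enumerate}
\end{theo}

\begin{proof}
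The implications $a\Rightarrow b\Rightarrow c$ are clear. Assume $c$. By Theorem \ref{Known}(iii) and (iv), $\Sing_P(f)$ has a filtered homotopy inverse. By Theorem \ref{Faithful}, this inverse is homotopic to $\Sing_P(g)$ for some filtered map $g\colon B\to A$. The same theorem, applied to $\Map(A,A)$ and $\Map(B,B)$, shows that $gf$ and $fg$ are filtered homotopic to the identities.
\end{proof}

\section{Realizing exit path categories}\label{SecReal}

In this section, we prove the following.

\begin{theo}\label{Hypothesis}
Let $\Con_P$ be the simplicial category of metrizable conically stratified spaces over $P$ with ANR strata. For any poset $P$, the functor $\Sing_P\colon\Con_P\to\Str_P$ is an equivalence of $\infty$-categories.
\end{theo}

The functor is fully faithful by Theorem \ref{Faithful}. So we fix $X\in\Str_P$, and look for $B\in\Con_P$ with $\Sing_P(B)\simeq X$. We will use Proposition \ref{Metric}, which provides a product preserving functor $Y\mapsto\met{Y}$ from simplicial sets to ANRs, such that the identity $|Y|\to\met{Y}$ is a homotopy equivalence.

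\subsection{A strict model}
For a simplicial category $\C$, let $dN\C$ be the diagonal of its nerve. The nerve is a Quillen equivalence from simplicial categories to Segal categories \cite{Bergner}, and the diagonal is a Quillen equivalence from Segal categories to quasi-categories \cite[\S5]{JT}. Hence $dN$ takes Dwyer--Kan equivalences to Joyal equivalences, and $X$ is Joyal equivalent to some $dN\C$. A map to $N(P)$ depends only on the homotopy category, so this equivalence holds over $N(P)$.

The fibers $\C_p$ are then groupoids up to homotopy. The simplicial localization of $\C$ at $\coprod_p\C_p$ is therefore Dwyer--Kan equivalent to $\C$ \cite{DK}. In it, a morphism between objects with the same label is a word in inverted generators, and so is invertible. We may thus assume that \emph{each $\C_p$ is a simplicial groupoid}.

Let $V=\N\times\mathrm{Ob}(\C)$, with the labels $\pi$ and the morphism sets $\C(u,v)$ of the second factor. Order $\mathrm{Ob}(\C)$ linearly. Write $u<v$ if $\pi(u)<\pi(v)$, or if $\pi(u)=\pi(v)$ and $u$ precedes $v$ lexicographically. Let $\D$ be the simplicial category on $V$ with $\D(u,v)=\C(u,v)$ for $u<v$, and no other morphisms except identities.

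\begin{lemme}\label{Unravel}
The map $dN\D\to dN\C$ is a weak equivalence in $\sS_P$.
\end{lemme}

\begin{proof}
The diagonal is the realization of a simplicial object of the simplicial model category $\sS_P$, and all such objects are Reedy cofibrant. So it suffices to treat the ordinary categories $\D_k\to\C_k$ in each simplicial degree $k$. By Theorem \ref{Known}(ii), we must show that for each chain $J=[p_0<\dots<p_n]$, the functor between their categories of sections over $J$ is a weak equivalence on nerves.

Let $(c_0\to\dots\to c_n)$ be a section of $\C_k$. An object of the comma category under it is determined by pairs $(v_i,g_i)$, where $\pi(v_i)=p_i$ and $g_i\colon c_i\to v_i$ is a morphism, necessarily invertible. There is at most one morphism to $(v_i',g_i')_i$. It exists exactly when, for each $i$, either $v_i<v_i'$ or $(v_i,g_i)=(v_i',g_i')$. This is a nonempty directed poset, so Quillen's Theorem A applies.
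\end{proof}

\subsection{The classifying space}
Let $K$ be the $P$-complex of finite chains of $V$. Let $B$ be the set of pairs $(x,f)$, where $x\in|K|$ and $f$ is a family of points
\[
f_{uv}\in\met{\C(u,v)},\qquad u<v\text{ in the support of }x,\qquad\text{with }f_{vw}f_{uv}=f_{uw}.
\]
Put $\varphi(x,f)=\varphi(x)$. Give $B$ the coarsest topology for which $x\colon B\to|K|_m$ is continuous and each $f_{uv}$ is continuous on the open set $\{x_ux_v>0\}$. If we embed each $\met{\C(u,v)}$ in the unit ball of a normed space, this topology is defined by the metric
\begin{equation}\label{MetricB}
\|x-x'\|+\sum_{u<v}\|x_ux_vf_{uv}-x'_ux'_vf'_{uv}\|.
\end{equation}
If the support of $x'$ is contained in that of $x$, restricting $f$ gives a point $(x',f)$. It depends continuously on $x'$ and $(x,f)$. So any deformation of $x$ which does not enlarge its support lifts to $B$.

\begin{lemme}\label{Conical}
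The $P$-space $B$ is conically stratified.
\end{lemme}

\begin{proof}
Put $f_{uu}=1$, and $f_{vu}=f_{uv}^{-1}$ when $u<v$ have the same label. Composition and inversion are continuous, since $\met{-}$ preserves products. Fix a vertex $v$ with label $p$, and let $U=\{x_v>0\}$ and $C=U\cap B_p$. Such open sets $U$ cover $B_p$. Let $L\subset B$ be the $P_{>p}$-space of points with $x_v=1/2$ whose other vertices all have labels $>p$.

Define $U\to C\times c(L)$ as follows. The first component is $([x^{\leq p}],f)$. The second is the vertex of the cone if $x^{>p}=0$, and otherwise it is
\[
\Bigl(\bigl(\tfrac12v+\tfrac12[x^{>p}],f\bigr),\ \|x^{>p}\|/\|x^{\leq p}\|\Bigr).
\]
This is a filtered bijection: the missing coordinates are recovered as $f_{uw}=f_{vw}f_{uv}$, for $\pi(u)\leq p<\pi(w)$. The same formula shows that it is a homeomorphism away from $C$. On either side, convergence to a point of $C$ means that the first component converges and $\|x^{>p}\|\to0$. So it is a homeomorphism.
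\end{proof}

\begin{lemme}\label{StrataANR}
The strata of $B$ are ANRs.
\end{lemme}

\begin{proof}
The stratum $B_p$ is open in $\varphi^{-1}(P_{\leq p})$, which is the space associated to the part of $\C$ over $P_{\leq p}$. So it suffices to show that $B$ itself is an ANR.

Let $B_{(n)}$ be the closed subspace where $x$ has at most $n+1$ vertices. Then $B_{(n)}\setminus B_{(n-1)}$ is the topological disjoint union of the ANRs
\begin{equation}\label{Piece}
\mathring\sigma\times\prod_{i=1}^n\met{\C(v_{i-1},v_i)},\qquad\sigma=(v_0<\dots<v_n).
\end{equation}
Let $m(x)$ be the $(n+1)$-st largest coordinate of $x$. Write $(x-t)_+$ for the vector with coordinates $\max(0,x_v-t)$. The homotopy $[(x-u\,m(x))_+]$ is a strong deformation retraction of the open subset $\{m<1/(n+1)\}$ of $B_{(n)}$ onto $B_{(n-1)}$. By (KL) and induction, each $B_{(n)}$ is an ANR. The telescope $T=\bigcup_nB_{(n)}\times[n,\infty)$ is locally obtained by finitely many gluings of closed ANRs along ANRs, so it is an ANR too.

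Given $0<\epsilon<1$, let $\eta(x)>0$ be the continuous function defined by $\|(x-\eta(x))_+\|=1-\epsilon$. The point $x'=[(x-\eta(x))_+]$ has at most $1/\eta(x)$ vertices, and $\|x-x'\|\leq2\epsilon$. Hence $(x,f)\mapsto((x',f),1/\eta(x))$ maps $B$ to $T$. Its composite with the projection $T\to B$ is joined to the identity by the segment from $x$ to $x'$. The tracks of this homotopy have diameter at most $6\epsilon$ for \eqref{MetricB}, so (H) applies.
\end{proof}

\begin{lemme}\label{ExitB}
There is a weak equivalence $dN\D\to\Sing_P(B)$ in $\sS_P$.
\end{lemme}

\begin{proof}
The space $|dN\D|$ is the realization of the simplicial space $[n]\mapsto|N_n\D|$. Its points are therefore exactly the pairs $(x,f)$, and the identity $|dN\D|\to B$ is a continuous filtered map. By Theorem \ref{Known}(ii), it suffices to show that this map induces weak equivalences on all $\Hol_J$.

We follow the proof of Proposition \ref{Links}, with $|dN\D|$ and $B$ in place of $|K|$ and $|K|_m$. The deformations in that proof only reparametrize $\Delta$, or multiply the coordinates $x_v$ by finitely many scalars and normalize. The latter operation lifts continuously to $B$, as noted above. It also lifts continuously to $|dN\D|$, since it does so on each $|\Delta^n|\times|N_n\D|$. So Step 2 is unchanged. In Step 1, $U_\sigma$ now deforms onto \eqref{Piece} in $B$, and onto $\mathring\sigma\times|\prod_i\C(v_{i-1},v_i)|$ in $|dN\D|$. The identity between these is a homotopy equivalence by Proposition \ref{Metric}.
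\end{proof}

\begin{proof}[Proof of Theorem \ref{Hypothesis}]
By Lemmas \ref{Conical} and \ref{StrataANR}, $B\in\Con_P$. By Lemmas \ref{Unravel} and \ref{ExitB}, we have a zigzag
\[
X\simeq dN\C\leftarrow dN\D\to\Sing_P(B)
\]
of weak equivalences in the model structure of Theorem \ref{Known}(iii). Both ends are fibrant, so they are equivalent in $\Str_P$.
\end{proof}

\section{Applications and examples}\label{SecEx}

In this section, we draw some consequences of the main theorems and show that their hypotheses are needed.

\subsection{The homotopy types of conically stratified spaces}
Up to filtered homotopy equivalence, Theorem \ref{Faithful} holds for no fibrant metrizable spaces $A$ other than the good ones.

\begin{coro}
For a fibrant metrizable $P$-space $A$, the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $A$ is filtered homotopy equivalent to an object of $\Con_P$,
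\item $A$ is dominated,
\item the conclusion of Theorem \ref{Faithful} holds for every fibrant metrizable $B$.
\end{enumerate}
\end{coro}

\begin{proof}
Theorems \ref{Domination} and \ref{Faithful} give $a\Rightarrow b\Rightarrow c$. Assume $c$, and choose $B\in\Con_P$ with $\Sing_P(B)\simeq\Sing_P(A)$. Both $A$ and $B$ satisfy $c$, so this equivalence and its inverse lift to mutually inverse filtered homotopy equivalences.
\end{proof}

We can also let the poset vary. Let $\Con$ consist of the spaces $A\in\Con_P$, for all $P$, whose strata are nonempty and connected, and for which $\Hol_{[p<q]}(A)\neq\emptyset$ whenever $p<q$. Its morphisms are the continuous maps covering a map of posets.

\begin{coro}
The exit path functor $\Con\to\mathrm{Cat}_\infty$ is fully faithful. Its essential image consists of the $\infty$-categories in which every endomorphism is invertible.
\end{coro}

\begin{proof}
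Let $A\to P$ and $B\to Q$ be in $\Con$. Since $P$ is the poset of isomorphism classes of $\Sing_P(A)$, every functor $\Sing_P(A)\to\Sing_Q(B)$ covers a unique map $P\to Q$. Since $\Sing_Q(B)\to Q$ is conservative, the space of functors covering a given map is the mapping space in $\sS_Q$. Now the proof of Theorem \ref{Faithful} applies over $Q$. Indeed, a $P$-complex is also a $Q$-complex, and $K\to\Sing_P|K|_m$ remains a trivial cofibration over $Q$ by the description of the generators in Theorem \ref{Known}(i).

Finally, every endomorphism of an $\infty$-category is invertible exactly when it has a conservative functor to a poset, which can then be taken to be its poset of isomorphism classes. So the last assertion follows from Theorem \ref{Hypothesis}.
\end{proof}

\subsection{Ran spaces}
Let $M$ be a Riemannian manifold of positive dimension, and stratify $\Ran(M)$ by cardinality. The strata are manifolds. The Hausdorff topology is conically stratified \cite[Theorem 4.12]{CL}. So is each of the uncountably many finer metric topologies $\tau^\omega$ of Douteau and Labeye \cite{DL}. All these topologies agree on the subspaces $\Ran_{\leq n}(M)$, so they have the same $\Sing_{\N}$. Theorems \ref{Whitehead} and \ref{Faithful} give the following.

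\begin{coro}
The identity from $(\Ran(M),\tau^\omega)$ to $\Ran(M)$ with the Hausdorff topology is a filtered homotopy equivalence. For any of these topologies on $\Ran(M)$ and $\Ran(M')$, the space $\Map(\Ran(M),\Ran(M'))$ is equivalent to the space of functors over $\N$ between the exit path categories.
\end{coro}

This cannot be reached through cell structures. These spaces contain convergent sequences that meet infinitely many strata, whereas a compact subset of a stratified cell complex meets only finitely many. So they admit no filtered map to such a complex.

\subsection{The hypotheses}

\begin{exemple}\label{Sharp}
Each of the following maps induces weak equivalences on all $\Hol_J$, and is not a filtered homotopy equivalence. In each case, exactly one of the four conditions defining a good space fails, for one of the two spaces. The poset is $\{p<q\}$.
\begin{enumerate}
\item \emph{ANR strata.} Let $S=\{0\}\cup\{1/n\mid n\geq1\}\subset\mathbb R$, with a single stratum. Take the identity from $S$ with the discrete topology to $S$. All homotopies in these spaces are constant, so there is no homotopy inverse.
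\item \emph{Tameness.} Take the same map, with $0$ in stratum $p$ and the other points in stratum $q$.
\item \emph{Fibrancy.} Let $A=([0,1]\times\{0\})\cup(\{0,1\}\times[0,1])$, with $A_p=[0,1]\times\{0\}$, and take $A\to A/A_p$. A homotopy inverse would send the two components of the $q$-stratum to the two components of $A_q$. This is impossible, since the latter have disjoint closures.
\item \emph{Metrizability.} Let $K$ be the cone on a countably infinite set, with its apex labelled $p$ and its other vertices labelled $q$. A filtered simplex of $|K|_m$ lies in a single edge, so $|K|\to|K|_m$ induces an isomorphism on $\Sing_P$. A homotopy inverse would preserve each open edge. It would send the convergent sequence of points at height $1/n$ on the $n$-th edge to a sequence with no limit in $|K|$.
\end{enumerate}
\end{exemple}

\appendix
\section{A realization by ANRs which preserves products}\label{App}

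In this section, we prove the result used in section \ref{SecReal}. ANR topologies on certain groups were constructed by G\"unther \cite{Gunther}. Metrics weighted by the dimension, as below, appear for Ran spaces in \cite{DL}.

\begin{prop}\label{Metric}
There is a functor $Y\mapsto\met{Y}$ from simplicial sets to ANRs which preserves finite products, such that $\met{Y}$ has the same underlying set as $|Y|$ and the identity $|Y|\to\met{Y}$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Identify the $n$-simplex with $\Delta_n=\{0\leq s_1\leq\dots\leq s_n\leq1\}$, with the sup metric. All simplicial operators are then $1$-Lipschitz. A \emph{weight} is a nondecreasing sequence $\lambda=(\lambda_n)_{n\geq0}$ of numbers $\geq1$. Let $d_\lambda(x,y)\in[0,\infty]$ be the infimum of $\sum\lambda_{n_i}\ell_i$ over all chains of segments joining $x$ to $y$ in $|Y|$, where the $i$-th segment has length $\ell_i$ in an $n_i$-simplex. Simplicial maps do not increase $d_\lambda$. A map which is $\lambda_n$-Lipschitz on every $n$-simplex, for all $n$, is $1$-Lipschitz for $d_\lambda$.

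\emph{Step 1: a flow.} Fix $\lambda$. For $n\geq1$, let $b$ be the barycenter of $\Delta_n$. The path $u\mapsto b+\exp(u/\lambda_n)(s-b)$ reaches the boundary at a time $T(s)\in[0,\infty]$, at a point $e(s)$ if $s\neq b$. Define $\Phi\colon|Y|\times[0,1]\to|Y|$ by induction on the skeleta. Vertices are fixed. In a nondegenerate $n$-simplex $\xi$, follow this path for $u\leq T(s)$, and put
\[
\Phi(\xi(s),u)=\Phi(\xi(e(s)),u-T(s))\quad\text{for }u\geq T(s).
\]
This homotopy starts at the identity and preserves the image of every simplex. Its tracks have $d_\lambda$-length at most $1$.

For every weight $\nu$ there is a weight $\mu$, independent of $Y$, such that $\Phi$ is $\mu_n$-Lipschitz from $\Delta_n\times[0,1]$ to $(|Y|,d_\nu)$ on every $n$-simplex. To see this, use induction on $n$. A degenerate simplex factors through a smaller one. For a nondegenerate one, cover $\Delta_n\times[0,1]$ by the closed set $\{u\leq T(s)\}$ and the $n+1$ closed sets where $u\geq T(s)$ and $e(s)$ lies in a given face. On the first, $\Phi$ is given by an explicit Lipschitz formula. On the others, $e$ and $T$ are Lipschitz with constants depending only on $n$ and $\lambda_n$, and the induction hypothesis applies. Since $\Delta_n\times[0,1]$ is convex, these bounds combine. In particular, $\Phi$ is continuous from $(|Y|,d_\mu)\times[0,1]$ to $(|Y|,d_\nu)$.

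\emph{Step 2: bump functions.} Let $\zeta$ be a nondegenerate $k$-simplex, and let $g\colon\Delta_k\to[0,1]$ be $1$-Lipschitz and zero on the boundary. On the $k$-skeleton, put $\chi(\zeta(s),u)=u\,g(s)$, and $\chi=0$ elsewhere. On a nondegenerate simplex $\xi$ of higher dimension, put
\[
\chi(\xi(s),u)=\chi(\xi(e(s)),u-T(s))\ \text{ if }u\geq T(s),\qquad\chi(\xi(s),u)=0\ \text{ otherwise}.
\]
The same induction gives a weight $\mu'$, depending only on $\lambda$, such that all the functions $\chi(-,1)$ are $1$-Lipschitz for $d_{\mu'}$. They separate the points of $|Y|$: take for $\zeta$ the carrier of the point of larger dimension. Moreover, if $\chi(x,1)>0$, then $\Phi(x,1)$ lies in the image of $\zeta$. So every point has a $d_{\mu'}$-neighborhood which $\Phi(-,1)$ maps into a finite subcomplex.

\emph{Step 3: the topology.} Choose weights $\lambda^1,\lambda^2,\dots$ recursively, independently of $Y$, and write $d_k$ and $\Phi^k$ for the associated distances and flows. We require that $\lambda^{k+1}_n\geq2\lambda^k_{2n}$ for all $n$. We also require that $\lambda^{k+1}$ be at least the weight $\mu'$ of $\lambda^k$, and at least the weights $\mu$ of the pairs $(\lambda,\nu)=(\lambda^j,\lambda^k)$ with $j\leq k$. Let $\met{Y}$ be the set $|Y|$ with the metric $\sum_k2^{-k}\min(1,d_k)$. This defines a functor.

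The identity $|Y|\to\met{Y}$ is continuous, and is therefore an embedding on finite subcomplexes. By Step 1, each $\Phi^j$ is continuous for both topologies. By Step 2, $\Phi^j(-,1)$ is continuous from $\met{Y}$ to $|Y|$. It is thus a homotopy inverse of the identity. Since $d_k\leq2^{k-j}d_j$ for $k\leq j$, the tracks of $\Phi^j$ have diameter at most $(j+1)2^{-j}$. By (H), $\met{Y}$ is an ANR.

\emph{Step 4: products.} The map $\met{Y\times Y'}\to\met{Y}\times\met{Y'}$ is a continuous bijection. Fix points $a_0$ and $b_0$ lying in simplices of dimension $n_0$. Take chains of segments from $a$ to $a_0$ and from $b$ to $b_0$. Interleave them into a path from $(a,b)$ to $(a_0,b_0)$, following at each stage the chain whose next segment lies in the simplex of larger dimension. While one point travels a length $\ell$ in an $n$-simplex, the other rests in a simplex of dimension $m\leq\max(n,n_0)$. The simplices of the shuffle triangulation of $\Delta_n\times\Delta_m$ are isometric to $\Delta_{n+m}$. So the $d_k$-length of this stage is at most
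\[
\lambda^k_{n+m}\,\ell\leq\lambda^{k+1}_{\max(n,n_0)}\,\ell\leq\lambda^{k+1}_{n_0}\lambda^{k+1}_n\,\ell.
\]
Hence $d_k((a,b),(a_0,b_0))\leq\lambda^{k+1}_{n_0}\bigl(d_{k+1}(a,a_0)+d_{k+1}(b,b_0)\bigr)$ for all $k$, and the inverse bijection is continuous.
\end{proof}

\end{document}
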